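\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\M{\mathscr{M}}
\def\K{\mathscr{K}}
\def\Lie{\mathcal{L}}
\def\h{\mathrm{h}}
\def\p{\mathrm{p}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\epsilon{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of the persistence conditions]
{A short proof of the persistence conditions for periodic and homoclinic
orbits, first integrals and commutative vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Persistence; first integral; commutative vector field;
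adjoint variational equation; Melnikov function}

\begin{abstract}
Motonaga and Yagasaki gave eight theorems stating that certain integrals vanish
when a periodic or homoclinic orbit, a first integral or a commutative vector
field survives a perturbation. We derive them from one application of the
product rule, with less smoothness and without connections, tubular
neighborhoods or cotangent lifts. Five of the theorems are recovered as stated.
Each of the other three is recovered with a hypothesis that its original proof
uses tacitly, and explicit examples show that these hypotheses cannot be
omitted. We also deduce the consequences for the Melnikov methods.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a $C^3$ manifold, and let $X_\epsilon$ be a vector field on $\M$
that is $C^2$ jointly in $x$ and a small parameter $\epsilon\ge0$.
We compare the system
\begin{equation}\label{sys}
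\dot x=X_\epsilon(x)=X^0(x)+\epsilon X^1(x)+O(\epsilon^2)
\end{equation}
with the unperturbed one,
\begin{equation}\label{sys0}
\dot x=X^0(x).
\end{equation}
The question is whether a periodic or homoclinic orbit of \eqref{sys0}, or a
first integral or commutative vector field defined near it, can be continued to
$\epsilon>0$.

For first integrals the question goes back to Poincar\'e \cite{P92}, whose
method was carried over to non-Hamiltonian systems and to symmetries by Kozlov
\cite{K96}. First integrals and commutative vector fields are the two
ingredients of integrability in the sense of Bogoyavlenskij \cite{B98}.
For orbits the standard tool is the Melnikov method \cite{GH83,M63,W88}.

Motonaga and Yagasaki \cite{MY21} found that the same integrals govern both
questions. Given a first integral $F$, or a commutative vector field $Z$ and a
solution $\omega$ of the adjoint variational equation, they integrate $dF(X^1)$
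or $\omega([X^1,Z])$ along the unperturbed orbit. Their main result, divided
into eight theorems, is that persistence forces these integrals to vanish.
To treat $Z$, they describe the variational equations by dual connections,
construct $\omega$ on a tubular neighborhood, and turn $Z$ into a first integral
of a Hamiltonian system on $T^*\!\M$ by the cotangent lift of Ayoul and Zung
\cite{AZ10}. This part occupies six lemmas and an appendix, and we know of no
other proof of it. The theorems were applied to nonintegrability in \cite{MY23}.
That work was recently extended by Gidea and Motonaga \cite{GM26}, who also
make use of the cotangent lift.

In this paper we obtain all eight theorems from the identity
\[
\frac{d}{dt}\pair{\omega}{W}=\pair{\omega}{\Lie_XW},
\]
where $W$ is a function or a vector field. Taking $X=X_\epsilon$ gives the
conditions for persistence of orbits, and taking $X=X^0$ gives those for
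persistence of $F$ and $Z$. This explains why the conditions coincide.
The statements correspond as follows, in the numbering of the arXiv version of
\cite{MY21}.
\begin{center}
\smallskip
\begin{tabular}{lccc}
What persists & Here & \cite{MY21}, for $F$ & \cite{MY21}, for $Z$\\ \hline
a periodic orbit & \ref{thm:po} & 2.1 & 3.8\\
$F$ or $Z$ near a periodic orbit & \ref{thm:pi} & 2.2 & 3.5\\
a homoclinic orbit & \ref{thm:ho} & 2.3$^*$ & 3.12$^*$\\
$F$ or $Z$ near a homoclinic orbit & \ref{thm:hi} & 2.4 & 3.10$^*$
\end{tabular}
\smallskip
\end{center}
The five unstarred theorems are proved as stated, under weaker assumptions.
For each starred one, the proof in \cite{MY21} relies on a property that the
statement does not spell out, and we assume it explicitly:
\begin{itemize}
\item In Theorem~2.3 the expansion in $\epsilon$ is used uniformly along the
homoclinic orbit.
\item In Theorem~3.10 the pair formed by the orbit and $\omega$ is taken to be
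homoclinic.
\item In Theorem~3.12 this pair is taken to persist.
\end{itemize}
Without these properties the three statements are false, unless one admits
$\omega=0$ in the last, which makes it trivial. See Section~\ref{sec:ex}.

The ingredients of the proof are classical. The identity above is Lagrange's
identity for a linear equation and its adjoint. It is also what the Poisson
bracket formula in Lemma~3.6 of \cite{MY21} says along a single orbit.
Treating functions and vector fields together through the Lie derivative is
usual in the theory of tensor invariants \cite{K96}. For first integrals and
periodic orbits our argument is essentially that of \cite{MY21}; see
\cite{MI94} for an earlier Hamiltonian version. Our contribution is to show that
an argument of the same length settles every case, and to justify the limits in
the homoclinic cases.

Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:mel} derives
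the consequences for the Melnikov methods, and Section~\ref{sec:ex} gives the
counterexamples.

\section{First Integrals and Commutative Vector Fields}\label{sec:main}

Besides calculus and linear algebra, the proofs of the four theorems use only
the continuous dependence of solutions on initial values and parameters.

\subsection{Adjoint variational equations}

For a function $F$ and vector fields $X,Z$, write
\[
\Lie_XF=dF(X),\qquad \Lie_XZ=[X,Z]=DZ\,X-DX\,Z.
\]
An \emph{invariant} of $X$ is a $C^1$ function or vector field $S$ with
$\Lie_XS=0$, that is, a first integral or a commutative vector field.
An invariant $S$ of $X^0$ \emph{persists} near a set if, on a fixed
neighborhood of that set, $X_\epsilon$ has invariants $S_\epsilon$ that are
$C^1$ in $(x,\epsilon)$ and satisfy $S_0=S$.

Let $\gamma$ be a solution of $\dot x=X(x)$, and let $\phi^t$ be the flow.
When we deal with vector fields, an \emph{adjoint solution} along $\gamma$ is a
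family of covectors $\omega(t)\in T^*_{\gamma(t)}\M$ with
$\omega(t)\circ d\phi^t=\omega(0)$. In coordinates, it is a row vector solving
the adjoint variational equation
\[
\dot\omega=-\omega\,DX(\gamma(t)).
\]
We put $\pair{\omega}{Z}=\omega(t)\bigl(Z(\gamma(t))\bigr)$. When we deal with
functions, an adjoint solution is simply a real constant $\omega$, and
$\pair{\omega}{F}=\omega F(\gamma(t))$. In both cases every $W$ of class $C^1$
satisfies
\begin{equation}\label{lag}
\frac{d}{dt}\pair{\omega}{W}=\pair{\omega}{\Lie_XW}.
\end{equation}
For a function this is the chain rule. For a vector field the product rule
gives $-\omega\,DX\,W+\omega\,DW\,X$ for the left side, which is the right side.

Write $X_\epsilon=X^0+\epsilon Y_\epsilon$. Since $X_\epsilon$ is $C^2$, we have
$Y_\epsilon\to X^1$ in $C^1$ on compact sets as $\epsilon\to0$.

\begin{lem}\label{lem:key}
Let $S$ be an invariant of $X^0$. The following hold on any arc that stays in
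the domains of the invariants involved.
\begin{enumerate}
\item[(i)] If $\omega_\epsilon$ is an adjoint solution along a solution of
\eqref{sys}, then
\begin{equation}\label{orb}
\epsilon\int_a^b\pair{\omega_\epsilon}{\Lie_{Y_\epsilon}S}\,dt
=\pair{\omega_\epsilon}{S}\Big|_a^b.
\end{equation}
\item[(ii)] If $\omega$ is an adjoint solution along a solution of \eqref{sys0}
and $S_\epsilon$ is an invariant of $X_\epsilon$, then
\begin{equation}\label{inv}
\epsilon\int_a^b\pair{\omega}{\Lie_{Y_\epsilon}S_\epsilon}\,dt
=\pair{\omega}{S-S_\epsilon}\Big|_a^b.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Lie_{X_\epsilon}S=\epsilon\Lie_{Y_\epsilon}S$ and
$\Lie_{X^0}(S-S_\epsilon)=\epsilon\Lie_{Y_\epsilon}S_\epsilon$.
Integrate \eqref{lag} with $(X,W)=(X_\epsilon,S)$ and with
$(X,W)=(X^0,S-S_\epsilon)$.
\end{proof}

\subsection{Periodic orbits}

Our assumptions are these:
\begin{itemize}
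\item[(A1)] $\gamma$ is a nonconstant $T$-periodic solution of \eqref{sys0},
with image $\Gamma$;
\item[(A2)] $S$ is an invariant of $X^0$ near $\Gamma$.
\end{itemize}
For a $T$-periodic adjoint solution $\omega$ along $\gamma$, set
\[
\K_{\omega,S,\gamma}=\int_0^T\pair{\omega}{\Lie_{X^1}S}\,dt.
\]
In the notation of \cite{MY21}, this is $\mathscr I_{F,\gamma}$ for $S=F$ and
$\omega=1$, and $\mathscr J_{\omega,Z,\gamma}$ for $S=Z$. For a function,
vanishing for one nonzero $\omega$ is the same as $\mathscr I_{F,\gamma}=0$.

\begin{thm}\label{thm:po}
Under (A1) and (A2), suppose that \eqref{sys} has $T_\epsilon$-periodic
solutions $\gamma_\epsilon$ with $T_\epsilon\to T$ and
$\gamma_\epsilon(0)\to\gamma(0)$ as $\epsilon\to0$. Then
$\K_{\omega,S,\gamma}=0$ for some nonzero $T$-periodic adjoint solution
$\omega$.
\end{thm}

\begin{proof}
There is a $T_\epsilon$-periodic adjoint solution $\omega_\epsilon$ along
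$\gamma_\epsilon$ with $|\omega_\epsilon(0)|=1$ in a fixed chart. For functions
take $\omega_\epsilon=1$. For vector fields, the monodromy matrix fixes
$\dot\gamma_\epsilon(0)\ne0$, so it also has a left eigenvector with eigenvalue
one.

Choose a sequence $\epsilon\to0$ along which $\omega_\epsilon(0)$ converges.
Then $(\gamma_\epsilon,\omega_\epsilon)\to(\gamma,\omega)$ uniformly on bounded
intervals, where $\omega$ is a nonzero $T$-periodic adjoint solution.
On $[0,T_\epsilon]$ the right side of \eqref{orb} is zero. Divide by $\epsilon$
and pass to the limit.
\end{proof}

\begin{thm}\label{thm:pi}
Under (A1) and (A2), suppose that $S$ persists near $\Gamma$. Then
$\K_{\omega,S,\gamma}=0$ for every $T$-periodic adjoint solution $\omega$.
\end{thm}

\begin{proof}
On $[0,T]$ the right side of \eqref{inv} is zero. Divide by $\epsilon$ and let
$\epsilon\to0$.
\end{proof}

\begin{rmk}\
\begin{enumerate}
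\item[(i)] The eigenvector argument also shows that $\gamma$ always has a
nonzero $T$-periodic adjoint solution. For $\M=\Rset^n$ this is Remark~3.4(i) of
\cite{MY21}.
\item[(ii)] The proof of Theorem~\ref{thm:po} applies to every $\omega$ that is
a limit of $T_\epsilon$-periodic adjoint solutions. By using compactness we
avoid the need for a family $\omega_\epsilon$ that is smooth in $\epsilon$.
\end{enumerate}
\end{rmk}

\subsection{Homoclinic orbits}

We replace (A1) and (A2) by the following:
\begin{itemize}
\item[(A1')] $\gamma^\h$ is a solution of \eqref{sys0} homoclinic to a periodic
orbit or equilibrium $\gamma^\p$, and $\Gamma^\h$ is the union of their images;
\item[(A2')] $S$ is an invariant of $X^0$ near $\Gamma^\h$.
\end{itemize}
No hyperbolicity is assumed. Fix times $T_j$, $j\in\Zset$, such that
$T_j\to\pm\infty$ and $\gamma^\h(T_j)\to x_0:=\gamma^\p(0)$ as $j\to\pm\infty$.
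For a periodic orbit one may take the crossing times of a Poincar\'e section
through $x_0$, as in \cite{MY21} (see also \cite{R88,W88}). For an adjoint
solution $\omega$ along $\gamma^\h$, set
\[
\tilde\K_{\omega,S,\gamma^\h}
=\lim_{k\to\infty}\int_{T_{-k}}^{T_k}\pair{\omega}{\Lie_{X^1}S}\,dt
\]
whenever the limit exists. This covers $\tilde{\mathscr I}_{F,\gamma^\h}$ and
$\tilde{\mathscr J}_{\omega,Z,\gamma^\h}$ of \cite{MY21}. For an equilibrium any
times $T_j\to\pm\infty$ are allowed, and vanishing for all of them means that
the improper integral over $\Rset$ is zero.

\begin{dfn}\label{dfn:hom}
The pair $(\gamma^\h,\omega)$ is \emph{homoclinic} if
$p_j=(\gamma^\h(T_j),\omega(T_j))$ converges to the same point as $j\to+\infty$
and as $j\to-\infty$. A homoclinic pair \emph{persists} if, for small
$\epsilon>0$, there are solutions $\gamma^\h_\epsilon$ of \eqref{sys}, adjoint
solutions $\omega_\epsilon$ along them, and times $T_j^\epsilon$ with
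$\lim_{\epsilon\to0}T_j^\epsilon=T_j$, such that the points
$p_j^\epsilon=(\gamma^\h_\epsilon(T_j^\epsilon),\omega_\epsilon(T_j^\epsilon))$
satisfy the following in a chart at $x_0$, for $|j|$ larger than a fixed number:
\begin{enumerate}
\item[(a)] $p_j^\epsilon$ converges to the same point as $j\to+\infty$ and as
$j\to-\infty$;
\item[(b)] $(p_j^\epsilon-p_j)/\epsilon$ converges as $\epsilon\to0$, uniformly
in $j$.
\end{enumerate}
\end{dfn}

For first integrals we take $\omega=\omega_\epsilon=1$. The pair is then always
homoclinic, (a) expresses that $\gamma^\h_\epsilon$ is homoclinic, and (b) says
that it is differentiable at $\epsilon=0$ uniformly along the orbit.

\begin{thm}\label{thm:ho}
Under (A1') and (A2'), suppose that the homoclinic pair $(\gamma^\h,\omega)$
persists. Then $\tilde\K_{\omega,S,\gamma^\h}$ exists and is zero.
\end{thm}

\begin{proof}
Let $v_j$ be the limit in (b). For each $\epsilon$ the sequence
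$(p_j^\epsilon-p_j)/\epsilon$ has equal limits as $j\to\pm\infty$, and hence so
does its uniform limit $v_j$. The $C^1$ function $G(x,\eta)=\pair{\eta}{S(x)}$
satisfies $G(p_k)=G(p_{-k})$ by \eqref{lag}. Fix a large $k$, apply \eqref{orb}
on $[T_{-k}^\epsilon,T_k^\epsilon]$, divide by $\epsilon$ and let
$\epsilon\to0$. By continuous dependence,
\[
\int_{T_{-k}}^{T_k}\pair{\omega}{\Lie_{X^1}S}\,dt
=\lim_{\epsilon\to0}\frac{G(p_k^\epsilon)-G(p_{-k}^\epsilon)}{\epsilon}
=dG_{p_k}(v_k)-dG_{p_{-k}}(v_{-k}).
\]
The last two terms have the same limit as $k\to\infty$.
\end{proof}

\begin{thm}\label{thm:hi}
Under (A1') and (A2'), suppose that $S$ persists near $\Gamma^\h$. Then
$\tilde\K_{\omega,S,\gamma^\h}$ exists and is zero for every homoclinic pair
$(\gamma^\h,\omega)$.
\end{thm}

\begin{proof}
Let $S^1=\partial_\epsilon S_\epsilon|_{\epsilon=0}$. Dividing \eqref{inv} by
$\epsilon$ and letting $\epsilon\to0$, we get
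\begin{equation}\label{exact}
\int_{T_{-k}}^{T_k}\pair{\omega}{\Lie_{X^1}S}\,dt
=\pair{\omega}{S^1}\big|_{t=T_{-k}}-\pair{\omega}{S^1}\big|_{t=T_k}.
\end{equation}
Since $S^1$ is continuous, the last two terms have the same limit as
$k\to\infty$.
\end{proof}

This completes the proof of all the results in the table.

\begin{rmk}\
\begin{enumerate}
\item[(i)] Formula \eqref{exact} holds for every adjoint solution. So it also
tells exactly which non-homoclinic pairs satisfy the conclusion of
Theorem~\ref{thm:hi}.
\item[(ii)] For first integrals and hyperbolic $\gamma^\p$, condition (b) only
requires the perturbed orbit to stay close to the unperturbed one. Indeed,
suppose that for large $|j|$ the points $\gamma^\h_\epsilon(T_j^\epsilon)$ are
successive iterates of the Poincar\'e map (the time-one map for an equilibrium),
are each $C^2$ in $\epsilon$, and tend to $\gamma^\h(T_j)$ uniformly in $j$.
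By the stable manifold theorem \cite[Appendix~1]{PT93}, the forward orbits that
stay near the fixed point lie on a graph, jointly $C^2$ with $\epsilon$, on
which the map contracts. For large $j$ the coordinates of our points on this
graph thus obey $s_{j+1}=f(s_j,\epsilon)$, with $f\in C^2$ and
$|D_sf|\le\lambda<1$. Differentiating in $\epsilon$ gives
\[
|s_{j+1}'|\le\lambda|s_j'|+C,\qquad
|s_{j+1}''|\le\lambda|s_j''|+C(1+|s_j'|)^2.
\]
Both derivatives are therefore uniformly bounded, and (b) follows from Taylor's
formula. For negative $j$, use the inverse map.
\end{enumerate}
\end{rmk}

\section{Consequences for the Melnikov Methods}\label{sec:mel}

We now recover Theorems~4.3, 4.5 and 4.9 of \cite{MY21}. As in (A2'), a
neighborhood of a homoclinic orbit is understood to contain the limiting
periodic orbit. We write $J$ for the standard symplectic matrix.

\subsection{Standard Melnikov methods}

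Consider
\[
\dot x=JDH(x)+\epsilon g(x,\theta),\quad\dot\theta=1,\qquad
(x,\theta)\in\Rset^2\times\Rset/T\Zset,
\]
with $H\in C^3$ and $g\in C^2$. Let $q$ be a nonconstant solution of
$\dot x=JDH(x)$ that is either $mT$-periodic for an integer $m>0$ or homoclinic
to a hyperbolic saddle. The subharmonic or homoclinic Melnikov function is
\[
M(\tau)=\int DH(q(t))\cdot g(q(t),t+\tau)\,dt,
\]
the integral being over $[0,mT]$ or $\Rset$, respectively. Let $\Gamma_\tau$ be
the closure of the orbit $(q(t),t+\tau)$.

\begin{cor}
If $H$ persists near $\Gamma_{\tau_0}$, then $M$ vanishes near $\tau_0$.
\end{cor}

\begin{proof}
The compact sets $\Gamma_\tau$ are translates of each other in $\theta$. So $H$
persists near $\Gamma_\tau$ for $\tau$ close to $\tau_0$. Apply
Theorem~\ref{thm:pi}, or Theorem~\ref{thm:hi} with $T_j=jT$, to $S=H$.
\end{proof}

\subsection{The homoclinic Melnikov method of Wiggins}

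Consider the $C^3$ Hamiltonian $H^0(x,I)+\epsilon H^1(x,I,\theta)$, where
$x\in\Rset^{2m}$ and $(I,\theta)$ are scalar action-angle variables.
The setting is that of \cite{MY21,W88}. For each $I$ in an open interval, the
system $\dot x=JD_xH^0$ has $C^3$ first integrals $F_1=H^0,F_2,\dots,F_m$,
whose $x$-gradients are independent away from equilibria. It has a hyperbolic
equilibrium $x^I$ with homoclinic orbits $q^I(t;\alpha)$, both $C^2$ in their
parameters, and $D_IH^0>0$ on these orbits and at $x^I$.

Each $(I,\alpha)$ and initial angle $\theta_0$ give an orbit homoclinic to the
circle $\{(x^I,I)\}\times\Rset/2\pi\Zset$. Let $T_j$ be the time at which its
angle is $\theta_0+2\pi j$. The Melnikov functions are the following integrals
along this orbit, where $2\le k\le m$:
\begin{align*}
\bar M_1&=\lim_{j\to\infty}\int_{T_{-j}}^{T_j}D_\theta H^1\,dt,\\
\bar M_k&=\lim_{j\to\infty}\int_{T_{-j}}^{T_j}
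\bigl(D_xF_k\cdot JD_xH^1-D_IF_k\,D_\theta H^1\bigr)\,dt.
\end{align*}

\begin{cor}
If $I$ (resp.\ $F_k$) persists near one of these orbits, then $\bar M_1$
(resp.\ $\bar M_k$) vanishes for all nearby values of $(I,\alpha,\theta_0)$.
\end{cor}

\begin{proof}
These functions are $\tilde\K$ for $S=-I$ and $S=F_k$. By Theorem~\ref{thm:hi},
it suffices to check that nearby orbits stay in the given neighborhood.
Take $t_1$ so large that the given orbit is in a small local stable manifold at
time $t_1$. Near that point, the equations $F_i(x,I)=F_i(x^I,I)$, $1\le i\le m$,
define an $(m+1)$-manifold in $(x,I)$-space. It contains the union over $I$ of
the local stable manifolds, which has the same dimension, so the two agree
there. Hence the nearby points $q^I(t_1;\alpha)$ also lie in local stable
manifolds. The same holds in backward time, and continuity covers the remaining
bounded interval.
\end{proof}

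\section{Examples}\label{sec:ex}

The following real-analytic examples show that the three properties listed in
the introduction cannot be dropped.

\subsection{Duffing oscillator with a slowly relaxing variable}

Consider
\begin{equation}\label{ex1}
\dot x_1=x_2,\quad \dot x_2=x_1-x_1^3,\quad \dot x_3=\epsilon(x_1^2-x_3).
\end{equation}
The origin is an equilibrium for every $\epsilon$. At $\epsilon=0$ there are the
first integral $F=x_3$ and the homoclinic orbit
$\gamma^\h(t)=(\sqrt2\sech t,-\sqrt2\sech t\tanh t,0)$.

\begin{prop}
For $\epsilon>0$ the system \eqref{ex1} has homoclinic orbits
$\gamma^\h_\epsilon(t)$ to the origin, analytic in $(t,\epsilon)$ up to and
including $\epsilon=0$, with $|\gamma^\h_\epsilon(t)-\gamma^\h(t)|\le4\epsilon$
for all $t$. Nevertheless, $\tilde\K_{1,F,\gamma^\h}=4$.
\end{prop}

\begin{proof}
Keep the first two components of $\gamma^\h$ and put
\[
x_3(t)=2\epsilon\int_{-\infty}^te^{-\epsilon(t-s)}\sech^2s\,ds.
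\]
This solves the third equation and is analytic for $\epsilon>-2$.
For $\epsilon>0$ it lies in $[0,4\epsilon]$, and it tends to zero as
$t\to\pm\infty$ by dominated convergence. Along $\gamma^\h$ we have
$dF(X^1)=2\sech^2t$, whose integral is $4$.
\end{proof}

Thus Theorem~2.3 of \cite{MY21} fails if smoothness in $\epsilon$ is required
only on bounded time intervals. Appending $\dot\theta=1$ on a circle gives the
same conclusion with a periodic orbit in place of the equilibrium.

\subsection{A planar system with a degenerate equilibrium}

On $\Rset^2=\mathbb C$ take
\[
X^0=z^2,\qquad Z=iz^2,\qquad\gamma^\h(t)=-\frac1{t+i}.
\]
The two fields commute and are independent for $z\neq0$, and $\gamma^\h$ is
homoclinic to $0$. In the coordinate $w=u+iv=-1/z$ we have $X^0=\partial_u$,
$Z=\partial_v$ and $\gamma^\h=t+i$. So the adjoint solutions are
$\omega=a\,du+b\,dv$ with constant $a,b$, and $[X^1,Z]=-\partial_vX^1$ in this
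coordinate.

\begin{prop}\
\begin{enumerate}
\item[(i)] For $X_\epsilon=z^2+\epsilon$ the field $Z$ persists, but
$\int_{-\infty}^\infty\pair{\omega}{[X^1,Z]}\,dt$ diverges for every
$\omega\ne0$.
\item[(ii)] For $X_\epsilon=(z+\epsilon)^2(1+\epsilon|z+\epsilon|^2)$ the orbit
$\gamma^\h$ persists, with (a) and (b) of Definition~\ref{dfn:hom} valid for the
points $\gamma^\h_\epsilon(T_j^\epsilon)$. However, the same integral diverges
or is nonzero for every $\omega\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The field $Z_\epsilon=i(z^2+\epsilon)$ commutes with $X_\epsilon$.
In the coordinate $w$ we have $X^1=w^2$, so the integrand is $2a-2bt$.

(ii) Let $\dot s=1+\epsilon/(1+s^2)$ and $s(0)=0$. Then
$\gamma^\h_\epsilon(t)=\gamma^\h(s(t))-\epsilon$ is a solution homoclinic to
$-\epsilon$. If $T_j^\epsilon$ is defined by $s(T_j^\epsilon)=T_j$, every
quotient in (b) equals $-1$. In the coordinate $w$ we have $X^1=-2w+|w|^{-2}$,
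so the integrand is $2a(1+t^2)^{-2}+2b$. Its integral diverges if $b\neq0$ and
equals $\pi a$ if $b=0$.
\end{proof}

By part (i), Theorem~3.10 of \cite{MY21} needs a condition on $\omega$ at
infinity, whether it is read for all nonzero adjoint solutions or only for some.
By part (ii), persistence of the orbit alone does not yield a nonzero $\omega$
in Theorem~3.12 of \cite{MY21}.

\end{document}
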